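# Rigorous bounds on the plaquette-singlet phase of the SU(4) Heisenberg model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the SU(4) Heisenberg antiferromagnet on a square lattice with couplings $J$ inside and $J'$ between four-site plaquettes. We construct a tetramerized SU(4) singlet wave function and prove that its energy per site is at most $-0.84J-0.08J'$ for $0\le J'\le J$. At $J'=J$ this gives $-0.92J$. It is lower than the variational Monte Carlo energy $-0.8955(1)J$, which is also the level reached by the Néel-ordered valence-bond crystal in tensor-network calculations with bond dimension 8. We further prove that for $J'/J\le1/8$ the ground state is a unique singlet with a gap of at least $2J-13J'$, uniformly in the system size. This gapped phase must end between $J'/J=1/8$ and $1$. The precise location and the order of the transition remain open.

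## I. Introduction

Alkaline-earth-like atoms in optical lattices realize magnets with SU($N$) symmetry [1,2], and their short-range antiferromagnetic correlations have been measured in lattices with modulated hopping [3]. For $N=4$, a singlet needs four sites. A square lattice divided into plaquettes is therefore the natural setting in which singlet formation competes with magnetic order.

The ground state of the uniform square lattice has long been debated. Early variational and exact-diagonalization studies pointed to plaquette singlets [4,5]. Wang and Vishwanath proposed a spin-orbital liquid, whose variational Monte Carlo (VMC) energy per site is $-0.8955(1)J$ on a $24\times24$ lattice [6]. Using infinite projected entangled pair states (iPEPS), Corboz *et al.* found a valence-bond crystal (VBC) with Néel order [7]. Its energy is comparable to the VMC value at bond dimension $D=8$ and lower for larger $D$.

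The plaquette lattice was treated by cluster mean-field and flavor-wave methods in Ref. [8]. Kaneko, Goto, and Danshita then compared singlet and Néel-VBC iPEPS for $7\le D\le12$ [9]. They found a level crossing near $J'/J=0.83$ at each $D$ and inferred a transition, probably of first order, at $0.85(5)$.

These calculations have no controlled error. On the rigorous side, general theorems guarantee a gap for sufficiently weak coupling [10–13], but in a very small range. The explicit condition of Ref. [13], which is stated for two-level sites, would give $J'/J\lesssim1.5\times10^{-6}$ with the gap, coordination number, and interaction norm of this model.

We obtain two results with fully controlled errors. The first is an energy bound that covers the reported transition region and the isotropic point. The second establishes the singlet phase up to $J'/J=1/8$. No simulation is used, and all constants follow from the arithmetic shown.

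Section II defines the model and the two constructions. Section III states the results and compares them with earlier work, and Sec. IV lists what remains open. The proofs are in Appendices A–C.

## II. Model and method

The Hamiltonian is

$$
H=J\sum_{\langle ij\rangle_{\rm intra}}P_{ij}+J'\sum_{\langle ij\rangle_{\rm inter}}P_{ij},
\tag{1}
$$

where $P_{ij}$ exchanges the four-valued flavors at sites $i$ and $j$. We set $J=1$ and $\lambda=J'/J$, and denote the ground-state energy per site in the thermodynamic limit by $e(\lambda)$. As in Ref. [9], $E_{\rm intra}$ is the average of $-\langle P_{ij}\rangle$ over intraplaquette bonds.

With SU(4) generators normalized by ${\rm tr}\,T^aT^b=\delta_{ab}/2$, we write

$$
W_{ij}=P_{ij}-\tfrac14=2\,T_i\cdot T_j .
$$

The ground state of an isolated plaquette is the totally antisymmetric singlet $|s\rangle$.

**Trial state.** We add plaquettes to the system one at a time by isometries, in the spirit of sequentially generated and isometric tensor networks [14–16]. A new plaquette has sites sw, se, nw, ne. It touches four old sites, as shown below, where double lines are $J$ bonds.

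```
2 --- nw === ne
‖     ‖      ‖
1 --- sw === se
      |      |
      3 ==== 4
```

Let $k'$ be the new neighbor of the old site $k$, so that $1'=3'={\rm sw}$, $2'={\rm nw}$, and $4'={\rm se}$. Define

$$
W_k=W_{kk'},\qquad U=\sum_{k=1}^4W_k,\qquad Z=\langle s|U^2|s\rangle,\qquad \alpha=\sqrt{1-t^2Z},
$$

with $t=1/6$. The operators $Z$ and $\alpha$ act on the old sites. The plaquette is added by the gate

$$
G\psi=(\alpha\psi)\otimes|s\rangle-t\,U(\psi\otimes|s\rangle).
\tag{2}
$$

Since $\langle s|U|s\rangle=0$, we have $G^\dagger G=1$.

In an $L\times L$ array, the plaquettes $(i,j)$ are added in order of increasing $i+j$, and in order of increasing $j$ at fixed $i+j$. Those in the first row and first column are added as bare singlets. Every gate respects SU(4), so the resulting state $\Psi$ is a singlet.

**Exact ground state.** For weak coupling we write the ground state as $e^X$ in an algebra of plaquette excitations. This is the Kirkwood–Thomas method [10,11] in Yarotsky's form [12,13]. Our additional ingredient is that every cluster in $X$ is an SU(4) singlet, which suppresses the matrix elements between clusters.

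## III. Results

### A. Energetics

**Theorem 1.** For $0\le\lambda\le1$, the energy per site of $\Psi$ in the limit $L\to\infty$ is at most $-0.84-0.08\lambda$. Consequently,

$$
e(\lambda)\le-0.84-0.08\lambda .
\tag{3}
$$

In the same limit, $\Psi$ has $E_{\rm intra}\ge0.84$.

The proof is in Appendix B. At the transition point estimated in Ref. [9], it gives $e(0.85)\le-0.908$. The comparison at the isotropic point is as follows.

| State at $J'=J$ | Energy per site |
|---|---|
| Product of plaquette singlets [4] | $-0.75$ |
| Spin-orbital liquid, VMC [6] | $-0.8955(1)$ |
| Néel-VBC, iPEPS with $D=8$ [7] | comparable to VMC |
| Tetramerized singlet $\Psi$ | $\le-0.92$ (proved) |

The VMC energy is the lowest tabulated variational value for large lattices that we know of, and Eq. (3) improves on it by more than $0.024J$.

This affects the interpretation of the level crossing. In Ref. [9], the singlet iPEPS at $D=8$ lies above the Néel-VBC iPEPS at $J'=J$, and Ref. [7] places the latter near $-0.90$. A strongly tetramerized singlet in fact lies below that level. The crossing at this bond dimension therefore does not show that the plaquette phase loses to the Néel-VBC phase.

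We make no such claim for $D>8$. The energies in Refs. [7,9] are reported graphically, and we have not compared Eq. (3) with those values or with the later iPEPS study [17]. They may be lower than our bound. Equation (3) is a necessary test for any proposed ground state.

### B. Excitation gap and physical properties

**Theorem 2.** Consider a torus of $L\times L$ plaquettes with $L\ge3$. For real $|\lambda|\le1/8$, the ground state is unique, is an SU(4) singlet, and has an excitation gap

$$
\Delta\ge2-13|\lambda|\ge\tfrac38 .
\tag{4}
$$

Moreover, $e(\lambda)$ extends analytically to the complex disk $|\lambda|<1/8$, with

$$
e(\lambda)=-1+\frac{\lambda}{4}-\frac{115}{576}\lambda^2+O(\lambda^3).
\tag{5}
$$

The proof is in Appendix C. In this range, uniqueness implies that the color order parameter vanishes and that horizontal and vertical intraplaquette bonds are equivalent. A unique ground state of a finite-range Hamiltonian with a size-independent gap has exponentially decaying connected correlations [18]. Long-range Néel order and spontaneous dimerization are thus excluded.

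The Hellmann–Feynman theorem gives the singlet correlation accessible in experiments:

$$
E_{\rm intra}=-e+\lambda e'=1-\frac{115}{576}\lambda^2+O(\lambda^3).
\tag{6}
$$

Truncating Eq. (5) at second order gives $e(1)\approx-0.95$. This is an extrapolation beyond the proved range, but it suggests that Eq. (3) does not exhaust the energy available to plaquette states.

To see that the gapped phase ends, we use the Lieb–Schultz–Mattis theorem in the form of Ref. [19]. Consider a finite-range, translation-invariant Hamiltonian on $\ell\times\ell$ tori, with $\ell$ even, that conserves an integer on-site charge. If its ground state is unique and has an $\ell$-independent gap, the mean charge per column is an integer up to $O(\ell^{-\infty})$.

At $\lambda=1$, take the charge to be the number of particles of one flavor. A unique ground state is a singlet, so the charge per column is $\ell/4=L/2$. This is not an integer for odd $L$.

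**Corollary.** The interval of couplings starting at $\lambda=0$ on which the ground state is unique and uniformly gapped ends at a point $\lambda_c$ with $1/8\le\lambda_c\le1$.

## IV. Summary and outlook

We proved the existence of the gapped plaquette-singlet phase for $J'/J\le1/8$, about five orders of magnitude beyond the general explicit estimate. We also constructed a tetramerized singlet with energy per site at most $-0.92J$ on the isotropic lattice.

These results do not determine the full phase diagram. The interval for $\lambda_c$ is much wider than the numerical estimate $0.85(5)$, and we neither establish nor exclude a Néel-VBC phase near $J'=J$.

The gate (2) creates only adjoint excitations on the new plaquette and has one parameter. Optimizing more general SU(4)-symmetric gates and comparing them with large-$D$ Néel-VBC states would test whether the plaquette phase extends to the isotropic point.

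## Appendix A: Algebra of singlet plaquettes

Repeated color indices are summed. We use

$$
W^2=\tfrac{15}{16}-\tfrac12W,\qquad T^2=\tfrac{15}8,\qquad [T^a,[T^a,T^b]]=4T^b,\qquad \{T^a,T^b\}=\tfrac14\delta_{ab}+d^{abc}T^c .
$$

Evaluating $\{W_{kl},T_k^c\}$ with each of the two expressions for $W_{kl}$ gives

$$
d^{abc}T_k^aT_l^b=\tfrac12\left(P_{kl}-\tfrac12\right)(T_k^c+T_l^c).
\tag{A1}
$$

The sum of all transpositions of four sites equals $-6,-2,0,2,6$ on the Young diagrams $[1^4],[211],[22],[31],[4]$. For three sites it equals $-3,0,3$.

Write $\langle\cdot\rangle_s$ for the partial expectation in $|s\rangle$. Each site of $|s\rangle$ is maximally mixed, the four sites are equivalent, and $\sum_iT_i^a|s\rangle=0$. Hence $\langle T_i^a\rangle_s=0$ and

$$
\langle T_i^aT_j^b\rangle_s=\tfrac18c_{ij}\delta_{ab},\qquad
\langle T_i^aT_m^cT_j^b+T_j^bT_m^cT_i^a\rangle_s=\tfrac18\nu_{imj}d^{abc}.
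\tag{A2}
$$

Here $c_{ii}=1$ and $c_{ij}=-1/3$ for $i\ne j$. The coefficient $\nu_{imj}$ is $1$, $-1/3$, or $1/3$ when $i,m,j$ comprise one, two, or three distinct sites.

For a site $k$ outside the plaquette,

$$
\langle W_{ki}T_m^cW_{ki}\rangle_s=\mu_{im}T_k^c,\qquad \mu_{mm}=\tfrac78,\quad \mu_{im}=\tfrac1{24}\ \ (i\ne m).
\tag{A3}
$$

The first value follows from $P_{km}T_mP_{km}=T_k$, and the second from the formula for $W^2$.

Let $h=\sum_{\rm edges}(P_{ij}+1)$ on one plaquette. It equals $4$ plus the sum of all six transpositions minus the two diagonal ones. The two diagonal transpositions cannot both equal $+1$ on $[211]$. Therefore $h|s\rangle=0$, and $h\ge2$ on the orthogonal complement.

Next,

$$
(1+P_{ij})T_m^a|s\rangle=(\delta_{mi}-\delta_{mj})(T_i^a-T_j^a)|s\rangle .
\tag{A4}
$$

Thus $h$ acts on these vectors as the Laplacian of the four-cycle. Its three nonconstant modes $f_\mu$ have entries $\pm1/2$ and energies $2,2,4$. By Eq. (A2),

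$$
T_i^a|s\rangle=6^{-1/2}\sum_\mu f_\mu(i)|\mu,a\rangle
$$

with orthonormal $|\mu,a\rangle$.

For neighboring plaquettes $b=\{x,y\}$, let $V_b=W_{11'}+W_{22'}$, where $1,2\in x$ and $1',2'\in y$ now label the facing sites. One mode of energy 2 is constant along the facing edge, and the other two modes change sign. So $V_b|ss\rangle$ has five orthogonal components, each of squared norm $5/12$, with energies $4,4,6,6,8$. For $\phi=(h_x+h_y)^{-1}V_b|ss\rangle$ we obtain

$$
\|\phi\|^2=\frac{565}{6912}<0.286^2,\qquad \langle ss|V_b|\phi\rangle=\frac{115}{288}.
\tag{A5}
$$

## Appendix B: Energy of the trial state

We consider plaquettes at least two steps from the boundary. The others contribute $O(L)$ to the total energy.

### 1. Action of one gate

Equation (A2) gives $\langle W_kW_l\rangle_s=c_{k'l'}W_{kl}/4$ for $k\neq l$. With $\sum'$ denoting the five pairs other than $13$,

$$
Z=\tfrac{15}4+\tfrac12W_{13}-\tfrac16{\sum}'W_{kl}
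=\tfrac{23}6+\tfrac23P_{13}-\tfrac16\sum_{k<l}P_{kl}.
\tag{B1}
$$

The last sum commutes with $P_{13}$. It is at least $-2$ when $P_{13}=1$ and at most $2$ when $P_{13}=-1$. Hence

$$
\tfrac{17}6\le Z\le\tfrac{29}6,\qquad 0.93045\le\alpha\le0.95985 .
$$

*Old bonds.* For an operator $O$ on old sites,

$$
G^\dagger OG=O-\frac{t^2}4\sum_{k,l}c_{k'l'}[T_k^a,[T_l^a,O]]-\tfrac12[\alpha,[\alpha,O]].
\tag{B2}
$$

For $O=W_{ij}$, the last term has norm at most $0.0294^2/2<\delta\equiv0.00044$. Up to this error, the gate multiplies $W_{ij}$ by

- $\eta=1-t^2=35/36$ if exactly one of $i,j$ belongs to $\{1,2,3,4\}$;
- $\zeta=1-\tfrac83t^2=25/27$ if $ij$ is $12$ or $34$.

The second factor uses $[T_i^a+T_j^a,W_{ij}]=0$. Operators supported away from these four sites are unchanged.

*Edges of the new plaquette.* Put $\Phi_m=\sum_{k:k'=m}T_k$. Equations (A2) and (A4) give

$$
G^\dagger W_{mn}G=-\tfrac54+\tfrac23t^2(\Phi_m-\Phi_n)^2 .
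\tag{B3}
$$

For the top and right edges this is the number $-\tfrac54\eta$. For the left edge the square is $\tfrac{45}8+W_{13}-W_{12}-W_{23}$, and for the bottom edge it is $\tfrac{45}8+W_{13}-W_{34}-W_{14}$.

*New interplaquette bonds.* Directly from Eq. (2),

$$
G^\dagger UG=-2t\alpha Z+t^2\langle U^3\rangle_s .
\tag{B4}
$$

Define $\Theta_{klm}=d^{abc}T_k^aT_l^bT_m^c$. Then

$$
\langle U^3\rangle_s=-\tfrac{15}8+\tfrac54W_{13}+\tfrac14{\sum}'W_{kl}-\Theta_{123}-\Theta_{134}+\Theta_{124}+\Theta_{234}.
\tag{B5}
$$

To check this, group the terms by the bonds they contain. Each $W_k^3$ contributes $-15/32$. The three orderings of $W_kW_kW_l$ give $W_{kl}/8$ if $k'\ne l'$, and $(-\tfrac14+\tfrac78)W_{kl}$ if $k'=l'$. The six orderings of three different bonds give $3\nu_{k'l'm'}\Theta_{klm}$.

### 2. Correlations of the old sites

Let $w_{kl}=\langle W_{kl}\rangle$ just before the gate acts. The left neighbor has not been touched since its creation. The lower neighbor has been touched once, by the gate on its right, which acts on site 4. Therefore

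$$
w_{12}=-\tfrac54\eta,\qquad |w_{34}+\tfrac54\eta^2|\le\delta,\qquad -2.39724\le w_{12}+w_{34}\le-2.39635 .
\tag{B6}
$$

The other four $w_{kl}$ connect different plaquettes. To bound them, define $|O|=\|O^aO^a\|^{1/2}$ for a Hermitian family $O^a$. This norm satisfies $\|O^aO'^a\|\le|O||O'|$.

For a site $m\neq{\rm sw}$ of a new plaquette, put $R_m=\sum_kc_{mk'}T_k$. Equations (A2) and (A3) give

$$
G^\dagger T_m^cG=-\frac t4\{\alpha,R_m^c\}
+t^2\Big[\sum_k\mu_{k'm}T_k^c+\tfrac12\sum_{k<l}\nu_{k'ml'}\,d^{abc}T_k^aT_l^b\Big].
\tag{B7}
$$

For $m={\rm ne}$ we have $R_m=-\tfrac13\sum_kT_k$, so $|R_m|^2\le4/3$.

For $m={\rm se}$ or ${\rm nw}$ we have $R_m=T-Q/3$, where $T$ belongs to one old site and $Q$ is the sum over the other three. Then

$$
R_m^2=\tfrac52+\tfrac49Q^2-\tfrac13(T+Q)^2 .
$$

The possible values of $Q^2$ are $15/8$, $39/8$, $63/8$, and the corresponding minima of $(T+Q)^2$ are $0,4,8$. Thus $|R_m|^2\le10/3$.

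By Eq. (A1), each family $d^{abc}T_k^aT_l^b$ has norm $\tfrac34\sqrt{5/2}$. All six coefficients $\nu$ in Eq. (B7) have modulus $1/3$. The triangle inequality now yields

$$
|G^\dagger T_mG|\le
\begin{cases}0.1461+0.0710<0.218,&m={\rm se},{\rm nw},\\ 0.0924+0.0393<0.132,&m={\rm ne}.\end{cases}
\tag{B8}
$$

For any Hermitian family $O^a$ on old sites, expanding Eq. (2) similarly gives

$$
\|G^\dagger O^aT_m^aG\|\le\Big(\frac t2\|\alpha\||R_m|+t^2\|Z\|\sqrt{\tfrac{15}8}\Big)|O|
\le\begin{cases}0.330\,|O|,&m={\rm se},{\rm nw},\\ 0.277\,|O|,&m={\rm ne}.\end{cases}
\tag{B9}
$$

Sites 1 and 2 are the se and ne sites of the left neighbor. Sites 3 and 4 are the nw and ne sites of the lower neighbor, which is created immediately before the left one.

We evolve $W_{kl}=2T_k\cdot T_l$ backward through the gates. If $l=4$, Eq. (B2) first gives a factor $\eta$ and an error $\delta$. We then apply Eq. (B8) to the gate creating the left neighbor and Eq. (B9) to the gate creating the lower one. The result is

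$$
|w_{13}|\le0.144,\qquad |w_{14}|\le0.118,\qquad |w_{23}|\le0.088,\qquad |w_{24}|\le0.072 .
\tag{B10}
$$

### 3. Sum of the bond energies

Let $I$ be the sum of the final values of $\langle P\rangle$ on the four edges of a plaquette. The later gates on its right and top multiply $W$ on the left and bottom edges by $\eta$, and on the other two edges by $\eta\zeta$. There are six errors of size $\delta$. Equations (B3) and (B6) give

$$
\begin{aligned}
I&\le1-\tfrac52\eta^2\zeta+\eta\Big[-\tfrac52+\tfrac1{54}\big(\tfrac{45}4-w_{12}-w_{34}+2w_{13}-w_{14}-w_{23}\big)\Big]+6\delta\\
&\le-3.3701+0.018\,(2w_{13}-w_{14}-w_{23}).
\end{aligned}
\tag{B11}
$$

We next bound Eq. (B4). The function $z\sqrt{1-z/36}$ is concave, so checking the endpoints of $[17/6,29/6]$ shows that

$$
\alpha Z\ge0.2012+0.8888Z .
$$

With $\pi_{12}=(1+P_{12})/2$, Eq. (A1) gives

$$
\Theta_{12l}=\left(-\tfrac38+\tfrac12\pi_{12}\right)(W_{1l}+W_{2l}),
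$$

and likewise for the pair $34$. The sum $W_{1l}+W_{2l}$ commutes with $\pi_{12}$ and has norm $3/2$ on its range. The four $\Theta$ terms in Eq. (B5) therefore have expectation $\tfrac34(w_{13}-w_{24})$, up to an error at most $\tfrac32\langle\pi_{12}+\pi_{34}\rangle<0.078$. Just after the gate,

$$
\langle U\rangle\le-1.3629-0.0926\,w_{13}+0.0563\,(w_{14}+w_{23})+0.0355\,w_{24}.
\tag{B12}
$$

In Eqs. (B11) and (B12), the rounding of the coefficients is absorbed in the constants using Eq. (B10).

Later gates leave $W_1$ and $W_3$ unchanged. They multiply $W_2$ by $\eta^2$ and $W_4$ by $\eta$, with total error $3\delta$. We thus need a lower bound on $\langle W_r\rangle$ for $r=2,4$. The same expansion as above gives

$$
G^\dagger W_rG=-t\{\alpha,Z_r\}+t^2C_r,\qquad Z_r=\tfrac{15}{16}-\tfrac1{12}\sum_{l\ne r}W_{rl},
$$

$$
C_r=-\tfrac{15}{32}+\tfrac18\sum_{l\ne r}W_{rl}+\sum_{\substack{k<l\\k,l\ne r}}\nu_{k'r'l'}\Theta_{krl}.
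$$

Since $\|\Theta\|=15/16$, we have $C_r\ge-15/8$. We also have $\|Z_r-1\|\le1/4$, $\langle Z_r\rangle\le1.053$, and $0\le0.96-\alpha\le0.03$. These give $\langle\{\alpha,Z_r\}\rangle\le1.92\times1.053+0.015$, and hence $\langle W_r\rangle\ge-0.392$.

Let $K$ be the sum of the final values of $\langle P\rangle$ on the four new interplaquette bonds. Then

$$
\begin{aligned}
K&\le1+\langle U\rangle+0.392\,(2-\eta-\eta^2)+3\delta\\
&\le-0.3291-0.0926\,w_{13}+0.0563\,(w_{14}+w_{23})+0.0355\,w_{24}.
\end{aligned}
\tag{B13}
$$

Inserting Eq. (B10), we find $I\le-3.3612$ and

$$
I+K\le-3.6992+0.0566(0.144)+0.0383(0.206)+0.0355(0.072)<-3.68 .
$$

The energy per site is the bulk average of

$$
\tfrac14(I+\lambda K)=\tfrac14\left[(1-\lambda)I+\lambda(I+K)\right]\le-0.84-0.08\lambda .
$$

The bulk average of $-I/4$ is $E_{\rm intra}$. This proves Theorem 1. ∎

## Appendix C: Ground state and gap at weak coupling

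### 1. Cluster equation

We have $H=H_0+\lambda\sum_bV_b+L^2(\lambda-4)$ with $H_0=\sum_xh_x$. We drop the constant until Sec. C 4. Let $p_x$ project plaquette $x$ onto $|s\rangle$, and call $x$ excited in the range of $1-p_x$.

Decompose any vector as $Y=\sum_SY_S$, where exactly the plaquettes in $S$ are excited in $Y_S$. Define $Y_SY'_{S'}$ as the tensor product of the excited parts when $S\cap S'=\emptyset$, and as zero otherwise. This makes the Hilbert space a commutative algebra whose unit $\mathbf 1$ is the product of singlets. The norm $\|Y\|_1=\sum_S\|Y_S\|$ is submultiplicative.

The operator $H_0$ obeys the Leibniz rule, preserves each sector $S$, and is at least $2|S|$ there. Hence, for $X_\emptyset=0$, the vector $e^X$ is an eigenvector with eigenvalue $E$ exactly when

$$
H_0X+\lambda\sum_bF_b(X)=E\,\mathbf 1,\qquad F_b(X)=e^{-X}\,V_b(e^X).
\tag{C1}
$$

We seek $X$ in the compact set $\mathcal B$ of translation-invariant SU(4) singlets satisfying

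$$
X_\emptyset=0,\qquad \xi(X)\equiv\sum_{S\ni x}\|X_S\|\le\tfrac25 .
$$

Each component $X_S$ of such a vector is itself a singlet.

### 2. Estimates for one bond

**Lemma.** Let $Y$ and $Y'$ be unit vectors on disjoint sets of plaquettes containing $x$ and $y$, respectively. Suppose that $Y'$ is a singlet, and put $\chi=V_b(Y\otimes Y')$. Then

$$
\|\chi\|\le g\equiv\frac5{\sqrt{12}},\qquad \|p_x\chi\|\le\frac13,\qquad\|p_y\chi\|\le\frac13,\qquad \|p_xp_y\chi\|\le\frac1{11}.
$$

*Proof.* Let $A\in\{1,p_x\}$ and $A'\in\{1,p_y\}$. Since $Y'$ is a singlet,

$$
\|AA'\chi\|^2=\tfrac4{15}\sum_{m,n=1}^2\gamma_{mn}\gamma'_{mn},\qquad
\gamma_{mn}=\langle Y|T_m^aAT_n^a|Y\rangle ,
$$

with $\gamma'$ defined in the same way on $y$. Both matrices are positive semidefinite.

If $A=1$, the diagonal entries of $\gamma$ are $15/8$ and the off-diagonal entry has modulus at most $5/8$. Thus $\|\gamma\|\le5/2$.

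If $A=p_x$, then ${\rm tr}\,\gamma\le1/6$. Indeed, by Eq. (A2), the Gram matrix of the vectors $T_m^a|s\rangle$ with $m=1,2$ has largest eigenvalue $1/6$.

The same statements hold for $\gamma'$. The four squared norms are therefore at most $25/12$, $1/9$, $1/9$, and $1/135$. ∎

The lemma includes the case $Y'=|s\rangle$, so $\|V_bp_y\|\le g$, and by symmetry $\|V_bp_x\|\le g$. Also, $p_xV_bp_x=p_yV_bp_y=0$.

Fix $b=\{x,y\}$. Let $X_x$, $X_y$, and $X_{xy}$ collect the clusters that meet $b$ in $\{x\}$, $\{y\}$, and $\{x,y\}$. By translation invariance their norms are $u$, $u$, and $v$, with $u+v\le2/5$. Multiplication by any other cluster commutes with $V_b$, so those clusters cancel in $F_b$. With $\hat X=X_x+X_y+X_{xy}$,

$$
e^{\pm\hat X}=(1\pm X_x)(1\pm X_y)\pm X_{xy}.
$$

Multiplication by $e^{-\hat X}$ leaves unchanged a component in which both $x$ and $y$ are excited. It increases the norm by at most a factor $\rho=1+u$ if one of them is unexcited, and by at most $\rho^2+v\le1.96$ if both are.

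For a unit vector $\psi$ in a single sector, $\|e^{-\hat X}V_b\psi\|_1$ is therefore bounded by one of three constants.

1. If exactly one plaquette of $b$ is excited, the lemma gives
$$
\beta_1=g+\rho/3\le1.78+u/3 .
$$

2. If both are excited, write $V_b=(V_b+\tfrac12)-\tfrac12$ and use $\|V_b+\tfrac12\|=2$. The Cauchy–Schwarz inequality over the four output sectors gives
$$
\beta_2=\tfrac12+2\sqrt{1+2\rho^2+(\rho^2+v)^2}\le\tfrac92+4u+2u^2+\tfrac43v .
$$
The last step uses $\rho^2+\tfrac56v\le2$.

3. If $x$ and $y$ are excited in separate factors, one of which is a singlet, the lemma gives
$$
\beta_3=g+\tfrac23\rho+\tfrac1{11}(\rho^2+v)\le2.56 .
$$

### 3. Existence of the solution and the gap

Equation (C1) is the fixed-point equation of the map

$$
\mathcal M(X)=-\lambda H_0^{-1}\sum_b\left[F_b(X)\right]_{S\ne\emptyset},
$$

which preserves both symmetries. The bounds above give

$$
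\|F_b-V_b\mathbf 1\|_1\le2u\beta_1+v\beta_2+u^2\beta_3 .
$$

After inserting the polynomial bounds on the $\beta$'s, the right side increases with $v$. At $v=2/5-u$ it is at most

$$
2.02-u\,(0.4-1.36u+2u^2)\le2.02 .
$$

Translation invariance gives $\xi(X)=L^{-2}\sum_S|S|\,\|X_S\|$. There are $2L^2$ pairs $b$, and $\|H_0^{-1}\|\le1/(2|S|)$ in sector $S$. Using Eq. (A5) for the term $V_b\mathbf 1$, we obtain

$$
\xi(\mathcal M(X))\le|\lambda|\,(4\|\phi\|+2.02)\le3.164\,|\lambda|<\tfrac25
\tag{C2}
$$

for all complex $|\lambda|\le1/8$.

The iterates of $\mathcal M$ starting from $X=0$ are thus polynomials in $\lambda$ that stay in $\mathcal B$. Each iteration fixes one more Taylor coefficient. By Cauchy's estimates, they converge to an analytic fixed point for $|\lambda|<1/8$. Compactness gives a fixed point at $|\lambda|=1/8$ as well.

Every vector can be written as $Ye^X$, and Eq. (C1) implies

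$$
e^{-X}(H-E)(Ye^X)=H_0Y+\lambda\sum_b\mathcal L_bY,\qquad
\mathcal L_bY=e^{-X}V_b(Ye^X)-YF_b .
\tag{C3}
$$

Take $\|Y_S\|=1$, with no symmetry assumed. If $S\cap b=\emptyset$, then $\mathcal L_bY_S=0$.

If $S\cap b=\{x\}$, we have $Y_Se^{\pm\hat X}=Y_S(1\pm X_y)$. The first term of $\mathcal L_bY_S$ has norm at most $\beta_1+u\beta_3$. The second equals $-Y_S(1-X_y)\,p_xV_b(X_x+X_xX_y+X_{xy})$. Thus

$$
\begin{aligned}
\|\mathcal L_bY_S\|_1&\le\beta_1+u\beta_3+\frac u3+u^2\Big(\frac13+\frac\rho{11}\Big)+gv\sqrt{1+\rho^2}\\
&\le1.78+3.42u+2.49v<\frac{13}4 .
\end{aligned}
$$

If $b\subset S$, we have $Y_Se^{\pm\hat X}=Y_S$. Only $p_xp_yV_b(X_{xy}+X_xX_y)$ contributes to the second term, so

$$
\|\mathcal L_bY_S\|_1\le\beta_2+gv+\frac{u^2}{11}\le4.5+4.84u+2.78v<\frac{13}2 .
$$

Each plaquette belongs to four pairs $b$. Therefore

$$
\sum_b\|\mathcal L_bY_S\|_1\le13\,|S|\,\|Y_S\| .
\tag{C4}
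$$

Now let $\lambda$ be real. Suppose that $Ye^X$ is an eigenvector, independent of $e^X$, with eigenvalue $E+z$ and $z<2-13|\lambda|$. Some $Y_S$ with $S\neq\emptyset$ is then nonzero. Equations (C3) and (C4) give

$$
\sum_{S\ne\emptyset}(2|S|-z)\|Y_S\|\le13|\lambda|\sum_{S\ne\emptyset}|S|\,\|Y_S\| .
$$

This is impossible, because $(2-13|\lambda|)|S|>z$ for every $|S|\ge1$. The argument covers negative $z$ and $z=0$. Hence the singlet $e^X$ is the unique ground state, and Eq. (4) holds.

### 4. Thermodynamic limit

The $S=\emptyset$ component of $F_b$ has modulus at most $gv+u^2/11$. So $E/L^2$ is analytic and bounded on $|\lambda|<1/8$, uniformly in $L$. For real $\lambda$, the ground-state energy density converges as $L\to\infty$. Vitali's theorem then gives an analytic limit, with convergence of the Taylor coefficients.

To first order, $X=-\lambda\sum_b\phi_b$, where $\phi_b$ is the vector $\phi$ on the pair $b$. Equation (A5) gives

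$$
E=-2L^2\,\frac{115}{288}\,\lambda^2+O(\lambda^3).
$$

Restoring the constant $L^2(\lambda-4)$ and dividing by $4L^2$ yields Eq. (5). This proves Theorem 2. ∎
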